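# A one-lemma proof of the nonlocal Harnack inequality on homogeneous groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novello and Vassilev proved local boundedness, the Harnack inequality and Hölder continuity for the fractional $p$-Laplace equation on a homogeneous group, with right-hand side in $L^q$, $q>Q/(sp)$. We deduce all three from one principle: a subsolution whose negative part dominates its positive part in a weighted $L^{p-1}$ norm is nonpositive on the half ball. The principle is proved with one test function and one numerical recursion. We use no Sobolev, Poincaré or Caccioppoli inequality, no logarithmic estimate, no covering lemma, and no iteration to lower the exponent in a supremum bound.

## 1. Setting and results

Let $G$ be a homogeneous group [FS] with dilations $\Delta_r$, homogeneous dimension $Q\ge1$ and Haar measure $dx$. Let $|\cdot|$ be a symmetric homogeneous norm satisfying the triangle inequality. Then $d(x,y)=|y^{-1}x|$ is a left-invariant metric, closed balls are compact, and $|B_r(x)|=|B_1|r^Q$.

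Fix $0<s<1<p<\infty$ and $q\in[1,\infty]$ with $q>Q/(sp)$, and let $F\in L^q_{\rm loc}(G)$. Put
$$m=p-1,\qquad \sigma=sp,\qquad \alpha=\frac{\sigma-Q/q}{m}>0,\qquad J(t)=|t|^{p-2}t .$$
Let $K$ be a symmetric measurable kernel with $\Lambda^{-1}\le K(x,y)\,d(x,y)^{Q+\sigma}\le\Lambda$. The setting of Novello and Vassilev [NV] is the case $\Lambda=1$, $sp<Q$.

Fix a centre $x_0$, write $B_r=B_r(x_0)$, and define
$$T(f;r)^m=r^\sigma\int_{G\setminus B_r}\frac{|f(y)|^m}{d(x_0,y)^{Q+\sigma}}\,dy,\qquad 
\|f\|_r^m=r^{-Q}\int_{B_r}|f|^m+T(f;r)^m,$$
$$[F]_r=r^\alpha\|F\|_{L^q(B_{2r})}^{1/m}.$$
Thus $T$ is the usual tail.

A function $u:G\to\mathbb R$ is a *subsolution* in an open set $\Omega$ if $u\in W^{s,p}_{\rm loc}(\Omega)$, $\|u\|_1<\infty$, and
$$\iint_{G\times G}J(u(x)-u(y))\,(\phi(x)-\phi(y))\,K(x,y)\,dx\,dy\le\int_G F\phi \tag{1}$$
for all $0\le\phi\in C_c^\infty(\Omega)$. A *supersolution* satisfies the reverse inequality, and a *solution* is both.

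Suprema and infima of measurable functions are essential ones. Constants depend only on $Q,s,p,q,\Lambda$ and the normalisation $|B_1|$ of the measure.

**Theorem 1 (sign principle).** *There is a constant $C_0$ such that, if $u$ is a subsolution in $B_{2r}$ and*
$$\|u_-\|_r>C_0\big(\|u_+\|_r+[F_+]_r\big),$$
*then $u\le0$ a.e. in $B_r$.*

Applied to $u-k$ and $k-u$, this gives the two halves of the Harnack inequality.

**Theorem 2 (Harnack inequality).**

(a) *If $u$ is a subsolution in $B_{2r}$, then*
$$\sup_{B_r}u_+\le C\big(\|u_+\|_r+[F_+]_r\big).$$

(b) *If $u$ is a supersolution in $B_{2r}$ and $u\ge0$ in $B_r$, then*
$$\|u_+\|_r\le C\Big(\inf_{B_r}u+T(u_-;r)+[F_-]_r\Big).$$

(c) *If $u$ is a solution in $B_{2r}$ and $u\ge0$ in $B_R$, where $R\ge r$, then*
$$\sup_{B_r}u\le C\Big(\inf_{B_r}u+\Big(\frac rR\Big)^{\frac{sp}{p-1}}T(u_-;R)+r^\alpha\|F\|_{L^q(B_{2r})}^{\frac1{p-1}}\Big).$$

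The other two main results of [NV] follow from Theorem 2.

**Theorem 3 (interpolated local bound).** *If $u$ is a subsolution in $B_R$ and $0<\delta\le1$, then*
$$\sup_{B_{R/2}}u_+\le\delta\,T(u_+;R/2)+\delta R^\alpha\|F_+\|_{L^q(B_R)}^{1/m}+C\delta^{-\frac Q{p\alpha}}\Big(\frac1{|B_R|}\int_{B_R}u_+^p\Big)^{1/p}.$$

**Theorem 4 (Hölder continuity).** *There is a constant $\beta\in(0,1)$ such that, if $u$ is a solution in $B_R$ and $0<r\le R/2$, then*
$$\operatorname*{osc}_{B_r}u\le C\Big(\frac rR\Big)^\beta\Big(\|u\|_R+R^\alpha\|F\|_{L^q(B_R)}^{1/m}\Big).$$
*In particular, solutions have locally Hölder continuous representatives.*

Theorems 2–4 contain Theorems 1.1–1.3 of [NV], after three necessary corrections to the printed statements. Section 7 gives the comparison, with a counterexample for each correction.

## 2. Previous proofs and what is new

In $\mathbb R^n$, for general $p$ and $F=0$, these regularity theorems are due to Di Castro, Kuusi and Palatucci [DKP1, DKP2]. Cozzi [C] extended them to fractional De Giorgi classes. The Heisenberg group is treated in [MPPP, PP], and general homogeneous groups with $F\in L^q$ in [NV].

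The Harnack proof in [NV] follows [DKP1]. It uses Caccioppoli, Sobolev and Poincaré inequalities, a logarithmic estimate, two De Giorgi iterations, the Krylov–Safonov covering lemma, a separate tail estimate, and the Giaquinta–Giusti absorption lemma.

The shortest earlier route we know for general $p$ and measurable kernels goes through Liao [L]. He proves the Euclidean version of Theorem 2(b) for globally nonnegative functions in a De Giorgi class, without logarithmic estimates or coverings. See [P1, CN] for related arguments. To reach the Harnack inequality, this route still needs:

- a Caccioppoli inequality and the Sobolev embedding;
- a critical density lemma and a measure shrinking lemma, for the lower bound;
- an $L^p$–$L^\infty$ estimate and a further argument lowering its exponent, for the upper bound.

There are also barrier proofs. The weak Harnack inequality of [IMS] evaluates the Euclidean model operator on an explicit function. Prasad's recent comparison proof [P2] allows measurable kernels for $p>2$. It takes local boundedness, continuity and a De Giorgi lemma as inputs.

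**What is new** is Lemma 5 below, together with the reduction of both halves of the Harnack inequality to Theorem 1. Lemma 5 and one recursion replace the whole list above. We test with a bounded function whose cutoff sits inside the truncation. The error caused by the cutoff at short distances is absorbed by interactions at slightly longer distances. This compares the measures of two level sets directly, with no energy seminorm and no $L^p$ norm of $u$ in the estimate. The proof also covers measurable kernels and $sp\ge Q$.

Several ideas are borrowed. The recursion is De Giorgi's. The use of the interaction between $u_+$ and $u_-$ comes from [CCV, C, L]. Inequality (3) below is due to Savin and Valdinoci; see [DPV, Lemma 6.1]. Joining two half Harnack inequalities through a weighted norm is familiar for non-divergence equations [FR, §3.3]. The choice of $\beta$ in Section 6 follows Silvestre [S].

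The argument uses the pointwise lower bound on $K$. As in [NV], no uniformity as $s\to1$ is claimed.

## 3. Preliminaries

**Normalisation.** Adding a constant to $u$ preserves (1). So does replacing $(u,F)$ by $(\lambda u,\lambda^mF)$ with $\lambda>0$. The function $u(x_0\Delta_rx)$ satisfies (1) with right-hand side $r^\sigma F(x_0\Delta_rx)$ and a kernel with the same $\Lambda$.

We therefore take $x_0$ to be the identity, and prove Theorems 1 and 2 for $r=1$. Write $[F]=[F]_1$, $\|f\|=\|f\|_1$ and $\langle y\rangle=\max(1,|y|)$. Then
$$\|f\|^m=\int_G|f(y)|^m\langle y\rangle^{-Q-\sigma}dy .$$
The weight is integrable, and $\|f+g\|\le C(\|f\|+\|g\|)$.

**The kernel.** Integration in polar coordinates gives
$$\int_{B_t(x)}d(x,y)^pK(x,y)\,dy\le Ct^{p-\sigma}. \tag{2}$$
If $E$ is measurable, $0<V<\infty$ and $|E|\le V$, then
$$\int_{G\setminus E}K(x,y)\,dy\ge cV^{-\sigma/Q}. \tag{3}$$
Indeed, choose $t$ with $|B_t(x)|=2V$. The set $B_t(x)\setminus E$ has measure at least $V$, and $K(x,\cdot)\ge\Lambda^{-1}t^{-Q-\sigma}$ on it.

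For $x\in B_2$ and $0<t\le1$,
$$K(x,y)\ge c\langle y\rangle^{-Q-\sigma}\ \text{ for all }y,\qquad K(x,y)\le C\big(t\langle y\rangle\big)^{-Q-\sigma}\ \text{ if }d(x,y)\ge t. \tag{4}$$
These follow from $d(x,y)\le3\langle y\rangle$ and from $\langle y\rangle\le2+d(x,y)\le3d(x,y)/t$, respectively.

**A scalar inequality.** For $a>0$ and $z\in\mathbb R$,
$$J(a-z)\ge2^{-p}(a^m+z_-^m)-2z_+^m. \tag{5}$$
If $z\le0$, the left side is at least $\max(a^m,z_-^m)$. If $0<z\le a/2$, it is at least $(a/2)^m$. If $z>a/2$, it is at least $-z^m\ge(a/2)^m-2z^m$.

**Test functions.** For a subsolution in $B_2$, inequality (1) holds, with an absolutely convergent integral, for every bounded $0\le\phi\in W^{s,p}_{\rm loc}(B_2)$ with compact support in $B_2$.

To see this, take an open set $U$ with $\operatorname{supp}\phi\subset U\Subset B_2$. Put $\phi_n(x)=\int\chi_n(z)\phi(z^{-1}x)\,dz$, where $\chi_n\ge0$ is a smooth approximate identity with shrinking supports. For large $n$ the $\phi_n$ are smooth, nonnegative, uniformly bounded and supported in a fixed compact set $Z\subset U$. Along a subsequence, $\phi_n\to\phi$ a.e., so $\int F\phi_n\to\int F\phi$.

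The quotient $(\phi(x)-\phi(y))\,d(x,y)^{-s-Q/p}$ lies in $L^p(G\times G)$. The quotient for $\phi_n$ is an average of its left translates, and so converges to it in $L^p$. Hölder's inequality then lets us pass to the limit in (1) on $U\times U$. What remains is $Z\times(G\setminus U)$ and its mirror image. There (4) gives the integrable majorant $C(|u(x)|^m+|u(y)|^m)\langle y\rangle^{-Q-\sigma}$.

## 4. The level-set lemma

Put $b=Q+\sigma+Q/m$.

**Lemma 5.** *Let $u$ be a subsolution in $B_2$, let $1<R<2$ and $0<h\le1$, and set*
$$A=B_R\cap\{u>0\},\qquad A'=B_{R-h}\cap\{u>h\}.$$
*If $|A|>0$, then*
$$|A'|\,\big(|A|^{-\sigma/Q}+\|u_-\|^m\big)\le Ch^{-b-p}\int_A\big(\|u_+\|^p+F_+\big)\,dx .$$

*Proof.* Let $\theta\in(0,\frac12]$. It will be fixed in Step 3, and until then all constants are independent of it. Define
$$\rho(x)=\theta\,(R-|x|)_+,\qquad \phi=\min(\rho^bu_+,1).$$
The function $\rho$ is $\theta$-Lipschitz, $\rho\le1$, and $\{\phi>0\}=A$. Since
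$$|\phi(x)-\phi(y)|\le|u(x)-u(y)|+C|u(x)|\,d(x,y),$$
(2) shows that $\phi$ is an admissible test function. The functions $\phi u^m\rho^{-\sigma}\le u^p$ and $\phi\rho^{-Q-\sigma}\le u$ are integrable on $A$.

Write $I(x,y)=J(u(x)-u(y))(\phi(x)-\phi(y))$. Define the symmetric set of close pairs
$$S=\{(x,y)\in A\times A:\ d(x,y)<\max(\rho(x),\rho(y))\},$$
with sections $S_x=\{y:(x,y)\in S\}$. Since $\theta\le\frac12$, we have $\frac12\le\rho(x)/\rho(y)\le2$ on $S$. Also $B_{\rho(x)}(x)\subset B_R$. Hence, for $x\in A$,
$$\{u>0\}\cap B_{\rho(x)}(x)\ \subset\ S_x\ \subset\ A\cap B_{2\rho(x)}(x). \tag{6}$$

*Step 1: close pairs.* Suppose $(x,y)\in S$ and $I(x,y)<0$. After exchanging $x$ and $y$ if necessary, $u(x)<u(y)$ and $\phi(x)>\phi(y)$. Put $\lambda=(\rho(x)/\rho(y))^b$.

From $\phi(x)>\phi(y)$ we get $u(y)<\lambda u(x)$, and so $\lambda>1$. From $u(x)<u(y)$ we then get $\phi(x)\le\lambda\phi(y)$. Therefore
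$$0<u(y)-u(x)\le(\lambda-1)u(x),\qquad 0<\phi(x)-\phi(y)\le(\lambda-1)\phi(x).$$
Since $1<\rho(x)/\rho(y)\le2$, the mean value theorem gives $\lambda-1\le C\theta\,d(x,y)/\rho(x)$. Thus
$$|I(x,y)|\le C\theta^p\,\frac{d(x,y)^p}{\rho(x)^p}\,\phi(x)u(x)^m .$$
By symmetry, (6) and (2),
$$\iint_SIK\ge-C_1\theta^p\int_A\phi\,u^m\rho^{-\sigma}. \tag{7}$$

*Step 2: all other pairs.* For $x\in A$ put
$$W(x)=\int_{G\setminus S_x}J(u(x)-u(y))\,K(x,y)\,dy .$$
Apply (5) with $a=u(x)$ and $z=u(y)$. The three resulting terms are estimated using (6).

- The measure $|S_x|$ is at most $|A|$ and at most $C\rho(x)^Q$. By (3), $\int_{G\setminus S_x}K\,dy\ge c\big(|A|^{-\sigma/Q}+\rho(x)^{-\sigma}\big)$.
- The function $u_-$ vanishes on $S_x$. By (4), $\int_{G\setminus S_x}u_-^mK\,dy\ge c\|u_-\|^m$.
- If $y\notin S_x$ and $u(y)>0$, then $d(x,y)\ge\rho(x)$. By (4), $\int_{G\setminus S_x}u_+^mK\,dy\le C\rho(x)^{-Q-\sigma}\|u_+\|^m$.

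Consequently, on $A$,
$$W\ge c_1\big(u^m|A|^{-\sigma/Q}+u^m\rho^{-\sigma}+\|u_-\|^m\big)-C_2\,\rho^{-Q-\sigma}\|u_+\|^m. \tag{8}$$
The third estimate also shows that $\phi(x)J(u(x)-u(y))K(x,y)$ has integrable negative part on the complement of $S$. So we may split $I$ into its two symmetric summands there, and obtain
$$\iint_{(G\times G)\setminus S}IK=2\int_A\phi W. \tag{9}$$

*Step 3: conclusion.* Fix $\theta$ so that $C_1\theta^p\le c_1$. Combining (1), (7), (8), (9) and $\phi\le1$ gives
$$2c_1\int_A\phi\,\big(u^m|A|^{-\sigma/Q}+\|u_-\|^m\big)\le\int_AF_++\int_A\phi\,\rho^{-\sigma}\big(2C_2\rho^{-Q}\|u_+\|^m-c_1u^m\big).$$
Where the last integrand is positive, $u\le C\rho^{-Q/m}\|u_+\|$. At such points the choice of $b$ gives $\phi\le\rho^bu\le C\rho^{Q+\sigma}\|u_+\|$. So the last integrand is at most $C\|u_+\|^p$ throughout $A$.

On $A'$ we have $\phi\ge\theta^bh^{b+1}$ and $u^m\ge h^m$. Restricting the integral on the left to $A'$ proves the lemma. ∎

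## 5. The sign principle and the Harnack inequality

**Proof of Theorem 1.** Dividing $u$ by $\|u_-\|/C_0$, we may assume
$$\|u_-\|=C_0,\qquad\|u_+\|\le1,\qquad\|F_+\|_{L^q(B_2)}\le1 .$$
Let $N=\|(u+1)_-\|^m$. Since $u_-\le(u+1)_-+1$, we have $N\ge cC_0^m-C$. So $N$ is as large as we wish once $C_0$ is large.

For $j\ge1$ put
$$a_j=\big|B_{1+2^{-j}}\cap\{u>-2^{-j}\}\big|.$$
Since $|B_1\cap\{u>0\}|\le a_j$, we may assume that all $a_j$ are positive, and it suffices to show $a_j\to0$.

Apply Lemma 5 to $v=u+2^{-j}$, with $R=1+2^{-j}$ and $h=2^{-j-1}$. We have $\|v_+\|\le C$ and $\|v_-\|^m\ge N$. Using Hölder's inequality and $a_j\le|B_2|$, we find a constant $M>1$, independent of $C_0$, such that
$$a_{j+1}\big(a_j^{-\sigma/Q}+N\big)\le M^ja_j^{1-1/q}.$$

Since $\sigma/Q>1/q$, there is $\varepsilon\in(0,1)$ with $(1-\varepsilon)\sigma/Q=1/q+\varepsilon$. The inequality $X+Y\ge X^{1-\varepsilon}Y^\varepsilon$ then gives
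$$a_{j+1}\le M^j(a_j/N)^\varepsilon\,a_j .$$
If $a_j/N\le M^{-j/\varepsilon-1/\varepsilon^2}$, this yields $a_{j+1}\le M^{-1/\varepsilon}a_j$, so the same bound holds for $j+1$. It holds for $j=1$ when $C_0$ is large enough, because $a_1\le|B_2|$. Hence $a_j\to0$. ∎

**Proof of Theorem 2.** (a) We may assume $\sup_{B_1}u\in(0,\infty]$. Let $0<k<\sup_{B_1}u$. The subsolution $u-k$ violates the conclusion of Theorem 1, so
$$\|(k-u)_+\|\le C_0\big(\|(u-k)_+\|+[F_+]\big)\le C_0\big(\|u_+\|+[F_+]\big).$$
Since $k\le(k-u)_++u_+$, we get $k\le C(\|u_+\|+[F_+])$. Let $k\uparrow\sup_{B_1}u$.

(b) Let $k>\inf_{B_1}u\ge0$. The function $k-u$ is a subsolution with right-hand side $-F$, and it violates the conclusion of Theorem 1. So
$$\|(u-k)_+\|\le C_0\big(\|(k-u)_+\|+[F_-]\big).$$
Since $u_+\le(u-k)_++k$ and $(k-u)_+\le k+u_-$, we get
$$\|u_+\|\le C\big(k+\|u_-\|+[F_-]\big).$$
Here $\|u_-\|=T(u_-;1)$. Let $k\downarrow\inf_{B_1}u$.

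(c) Combine (a) and (b), noting that $T(u_-;r)=(r/R)^{\sigma/m}\,T(u_-;R)$ when $u\ge0$ in $B_R$. ∎

## 6. The other two theorems

**Proof of Theorem 3.** By scaling, take $R=1$. Let $z\in B_{1/2}$ and $0<t\le\frac14$, so that $B_{2t}(z)\subset B_1$. Use Hölder's inequality on $B_1$, and $d(z,y)\ge|y|/2$ outside $B_1$. This gives
$$t^\sigma\int_G\frac{u_+(y)^m\,dy}{\max(t,d(z,y))^{Q+\sigma}}\le Ct^{-Qm/p}\|u_+\|_{L^p(B_1)}^m+Ct^\sigma\,T(u_+;\tfrac12)^m .$$
The left side is $\|u_+\|_t^m$ for the centre $z$. Since $t^{\sigma/m}\le t^\alpha$, Theorem 2(a) yields
$$\sup_{B_t(z)}u_+\le C_3t^{-Q/p}\|u_+\|_{L^p(B_1)}+C_3t^\alpha\Big(T(u_+;\tfrac12)+\|F_+\|_{L^q(B_1)}^{1/m}\Big).$$
We may assume $C_3\ge4^\alpha$. Choose $t=(\delta/C_3)^{1/\alpha}$, and let $z$ run through a countable dense subset of $B_{1/2}$. ∎

**Proof of Theorem 4.** Take $R=2$ and normalise the last factor in the statement to be at most $1$. Then $\|u\|\le C$. Theorem 2(a), applied to $\pm u$, gives $|u|\le C$ in $B_1$.

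Write $i(t)=\inf_{B_t}u$ and $\omega(t)=\operatorname{osc}_{B_t}u$. Fix $r\in(0,1]$ and $0<\beta\le\frac12\min(\alpha,1)$. Set
$$\ell(t)=t^{-\beta}\omega(t),\qquad L=\sup_{r\le t\le1}\ell(t)<\infty .$$
For $r\le t\le\tau\le1$ we have, a.e. in $B_\tau$,
$$i(t)-u\le i(t)-i(\tau)\le\omega(\tau)-\omega(t)\le L\tau^\beta-\omega(t).$$
Letting $\tau\downarrow|y|$ through rationals shows that
$$(u(y)-i(t))_-\le L|y|^\beta-\omega(t)\qquad\text{for a.e. }y\in B_1\setminus B_t .$$

Apply Theorem 2(c) to $u-i(t)$, with both radii equal to $t$. The part of the tail outside $B_1$ and the term with $F$ are each at most $Ct^\alpha$. Hence
$$\omega(t)^m\le C_4t^\sigma\int_{|y|\ge t}\frac{(L|y|^\beta-\omega(t))^m}{|y|^{Q+\sigma}}\,dy+C_4t^{\alpha m},$$
with $C_4$ independent of $\beta$ and $r$. Divide by $t^{\beta m}$ and substitute $y=\Delta_tz$ to get
$$\ell(t)^m\le C_4\int_{|z|\ge1}\frac{(L|z|^\beta-\ell(t))^m}{|z|^{Q+\sigma}}\,dz+C_4 .$$
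Take a sequence of $t\in[r,1]$ along which $\ell(t)\to L$. Since $\beta m\le\sigma/2$, dominated convergence gives
$$L^m\le C_4L^m\int_{|z|\ge1}\frac{(|z|^\beta-1)^m}{|z|^{Q+\sigma}}\,dz+C_4 .$$
The integral tends to $0$ as $\beta\to0$. Fix $\beta$ so that it is at most $1/(2C_4)$. Then $L^m\le2C_4$, and so $\omega(r)\le Cr^\beta$.

The estimate holds at every centre, with a locally bounded right-hand side. Therefore $x\mapsto\lim_{r\to0}\sup_{B_r(x)}u$ is a locally Hölder continuous representative of $u$. ∎

## 7. Comparison with the statements in [NV]

Nothing in this section is used in the proofs above.

**Local boundedness.** Theorem 1.1 of [NV] has the factor $\delta^{-1/\gamma}$ with $\gamma=\min(sp/Q,\,p\alpha/Q)$. Since $Q/(p\alpha)\le1/\gamma$, Theorem 3 implies that estimate.

For the three corrections, take $G=\mathbb R$, $\Lambda=1$, $p=2$ and $s=\frac14$, so that $q>2$. For bounded, compactly supported $F\ge0$, the Riesz potential $u=c\,|x|^{-1/2}*F$ is a continuous nonnegative solution on $\mathbb R$.

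**1. The ball on which $F$ is measured.** Theorem 1.2 of [NV] assumes $r<R/2^9$ and is printed with $\|F\|_{L^q(B_r)}$. The last display of its proof has $\|F\|_{L^q(B_R)}$. Theorem 2(c), with $B_{2r}$, is stronger than the latter version.

The version with $B_r$ is false. Let $F\ge0$ be smooth, of integral $1$, and supported in $(1,1+\eta)$. Then $F=0$ on $B_1$ and $\inf_{B_1}u\le u(0)\le c$. However, $\sup_{B_1}u\ge u(1)\ge c\eta^{-1/2}$, which is unbounded as $\eta\to0$.

**2. Dependence on $q$.** The constants in [NV] are written $C(s,p,Q)$, but they depend on $q$ through the exponents in the iterations. This dependence cannot be removed.

Take $F=|x|^{-1/2}\mathbf 1_{\{\eta<|x|<1/2\}}$ and put $H=2\log\frac1{2\eta}$. Then $u(0)=cH$, $u(1)\le C$ and $\|F\|_{L^2}=H^{1/2}$. A Harnack constant that stayed bounded as $q\downarrow2$ would give $H\le C(1+H^{1/2})$ for all small $\eta$, which is impossible.

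**3. The size term in the Hölder estimate.** For $R<1$ and $r<R/2^9$, Theorem 1.3 of [NV] is printed as
$$\operatorname*{osc}_{B_r}u\le C\Big(\frac rR\Big)^\beta\Big(\sup_{B_r}u+k_0\Big),\qquad k_0=R^{-\alpha}\Big(C\,T(u;R)+Cu(x_0)+R^\alpha\|F\|_{L^q(B_R)}^{1/m}\Big).$$
The iteration lemma that concludes its proof gives $\operatorname{osc}_{B_R}u$ in place of $\sup_{B_r}u$. For signed solutions, $u(x_0)$ should also read $|u(x_0)|$. The corrected estimate follows from Theorem 4, because
$$\|u\|_R\le C\Big(\operatorname*{osc}_{B_R}u+|u(x_0)|+T(u;R)\Big).$$

The printed version is false. The function $w_a(x)=x(a^2-x^2)_+^{s-1}$ is $s$-harmonic in $(-a,a)$, being a multiple of the difference of the two Martin kernels of the interval [B]. Mollify $w_{R+\eta}$ with an even kernel supported in $(-\eta,\eta)$. This gives an odd solution $u\in C_c^\infty(\mathbb R)$, whose right-hand side is bounded and vanishes on $B_R$.

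As $\eta\to0$ we have $T(u;R)\to0$, hence $k_0\to0$. Meanwhile $\operatorname{osc}_{B_r}u=2\sup_{B_r}u\to2w_R(r)>0$. The printed estimate would give $2\le C(r/R)^\beta$ for all small $r$, which is impossible.
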